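\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pn}[1]{\langle #1\rangle}

\title{A short proof of the solution theory\\ for subcritical fractional SDEs}
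\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galeati and Gerencs\'er showed that SDEs with additive fractional Brownian noise and drift in $L^q_tC^\alpha_x$, $q\in(1,2]$, are well-posed for every subcritical $\alpha$. We give a short proof of their main theorem in full: strong existence, path-by-path uniqueness, stability, the flow of diffeomorphisms, Malliavin differentiability, McKean--Vlasov equations, $\rho$-irregularity and the transport equation. Everything follows from one estimate for a single Littlewood--Paley block, obtained from one application of Burkholder's inequality. Neither stochastic sewing nor exponential moments are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be an $\R^d$-valued fractional Brownian motion (fBm) with Hurst parameter $H$. We study the equation
\begin{equation}\label{eq:SDE}
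X_t=x_0+\int_0^t b_r(X_r)\dd r+B_t,\qquad t\in[0,1],
\end{equation}
for a drift $b\in L^q_tC^\alpha_x$, which is a distribution when $\alpha<0$. Writing $q'$ for the conjugate exponent of $q$, we assume throughout that
\begin{equation}\label{eq:A}
H\in(0,\infty)\setminus\N,\qquad q\in(1,2],\qquad 1-\frac1{q'H}<\alpha<1.\tag{A}
\end{equation}
Without $B$ the equation is in general ill-posed. Galeati and Gerencs\'er \cite{GG} proved that with $B$ it behaves in most respects as if $b$ were smooth. Our aim is to reach their theorem by elementary means.

\subsection{Scaling heuristics and existing literature}

The noise needs a time of order $\delta=2^{-j/H}$ to randomise the phase of a wave of frequency $2^j$. If $h$ is such a wave, the values $h_r(X_r)$, read along a progression of times with step $\delta$, should therefore add up like independent signs: in $\ell^2$ and not in $\ell^1$. Averaging over the starting point of the progression, one expects for $q\le2$ that
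\begin{equation}\label{eq:heuristic}
\Big|\int_0^1h_r(X_r)\dd r\Big|\lesssim \delta^{1/q'}\|h\|_{L^q_tL^\infty_x}.
\end{equation}
The part of $\nabla b$ at frequency $2^j$ has size $2^{j(1-\alpha)}$, so the resulting bounds are summable in $j$ exactly under \eqref{eq:A}. We will show that this reasoning becomes a proof once $\delta$ is slightly enlarged.

Path-by-path uniqueness was discovered by Davie \cite{Davie} and extended to fBm by Catellier and Gubinelli \cite{CG}. Much of the later work, including \cite{Ger,GG}, rests on L\^e's stochastic sewing lemma \cite{Le}; see \cite{But} for an exposition. For $H<1/2$ and $b\in L^q_tL^p_x$, results reaching $q>2$ were recently obtained in \cite{BLM}, by sewing, Girsanov's theorem, rough paths and the John--Nirenberg inequality, and in \cite{GY}, where strong existence is proved by compactness on Wiener space. These do not cover \eqref{eq:A}, and we know of no earlier proof of the theorem below other than the original one.

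Several ideas used here are borrowed. Martingale decompositions with a step depending on the frequency were applied to the noise itself in \cite{CG,GGu}; a scale-by-scale martingale argument for random velocity fields appears in \cite{CHR}. Splitting a sum into a martingale and its conditional means is also the mechanism behind stochastic sewing. That the drift part $\varphi=X-B$ should be measured by its prediction error $\varphi_t-\E_s\varphi_t$ comes from \cite{Ger,GG}, and so does our treatment of low frequencies in Lemma \ref{lem:apriori}. Freezing the drift over a short lag is the device of \cite{FP,Romito}; it is applied to \eqref{eq:SDE} in \cite{AGRT}, on top of a priori bounds obtained by sewing. Closing stability estimates directly in $L^m$ is familiar from, for example, \cite{BDG,BLM}.

\subsection{Discussion of the main result}

The following is \cite[Theorem 1.4]{GG}. The notions of solution are those of \cite{GG}, and each is recalled in the section where it is needed.

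\begin{theorem}\label{thm:main}
Let \eqref{eq:A} hold, and take $b\in L^q_tC^\alpha_x$, $x_0\in\R^d$ and $m\in[1,\infty)$.
\begin{enumerate}[label=\roman*)]
\item Equation \eqref{eq:SDE} has a strong solution $X$, which is path-by-path unique.
\item If $\tilde X$ is the solution with data $\tilde x_0\in\R^d$ and $\tilde b\in L^q_tC^\alpha_x$, then
\[
\Big\|\sup_{t\in[0,1]}|X_t-\tilde X_t|\Big\|_{L^m}\le C\big(|x_0-\tilde x_0|+\|b-\tilde b\|_{L^q_tC^{\alpha-1}_x}\big),
\]
where $C$ depends only on $d,H,q,\alpha,m$ and a bound for the $L^q_tC^\alpha_x$-norms of $b,\tilde b$.
\item The solutions define a stochastic flow of diffeomorphisms $\Phi_{s\to t}$. Almost surely $\nabla\Phi_{s\to t}(x)$ is continuous in $(s,t,x)$, and $\sup_{s\le t,\,x}\E|\nabla\Phi_{s\to t}(x)|^m<\infty$.
\item Each $\Phi_{s\to t}(x)$ is Malliavin differentiable and $\sup_{s\le t,\,x}\E\|D\Phi_{s\to t}(x)\|_{\cH^H}^m<\infty$, where $\cH^H$ is the Cameron--Martin space of $B$.
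\item The McKean--Vlasov equation
\begin{equation}\label{eq:MKV}
X_t=x_0+\int_0^t(b_r*\mu_r)(X_r)\dd r+B_t,\qquad\mu_t=\cL(X_t),
\end{equation}
has a unique solution, and this solution is strong.
\item Almost surely, $X$ is $\rho$-irregular for every $\rho<1/(2H)$.
\item If $\alpha>0$, $p\in(1,\infty)$ and $u_0\in W^{1,p}_x$, then the transport equation
\begin{equation}\label{eq:transport}
\partial_tu+b\cdot\nabla u+\dot B\cdot\nabla u=0
\end{equation}
has a strong solution in $L^\infty_tW^{1,p}_x$, which is path-by-path unique in that class.
\end{enumerate}
\end{theorem}

The proof in \cite{GG} starts from separate a priori estimates for positive and negative $\alpha$, uses three versions of the stochastic sewing lemma, and solves the linearised equation as a Young equation whose driver has Gaussian tails. Two further sewing arguments, an embedding of $\cH^H$ and a duality argument are needed for iii), vi), iv) and vii).

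Here the work is done by Lemma \ref{lem:block}, a rigorous form of \eqref{eq:heuristic}. It has two useful features. First, it involves the prediction error of $\varphi$ at one time scale only. The a priori estimate thus becomes a finite induction on scales, identical for all $\alpha$. Second, it allows a random Hilbert space valued weight under the integral. The linearised equation can thus be estimated directly in $L^m$, and this one estimate controls the derivatives of the solution with respect to the initial point, the drift and the noise. The deterministic Young integral enters only through the meaning of \eqref{eq:SDE} and the proof of i). We do not revisit the results of \cite{GG} outside their main theorem, such as weak existence for $q>2$ or the Gaussian tail bounds.

Sections \ref{sec:apriori} and \ref{sec:stability} contain the estimates for smooth drifts. We construct the flow in Section \ref{sec:flow} and show in Section \ref{sec:wp} that it consists of the unique solutions, which completes i)--iv). Parts v)--vii) occupy Sections \ref{sec:MKV}--\ref{sec:transport}. Appendix \ref{app:kolmogorov} records a Kolmogorov-type criterion. Appendix \ref{app:zero} checks that, for drifts which are bounded and measurable in space, the integral in \eqref{eq:SDE} may also be read in the Lebesgue sense.

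\subsection{Preliminaries on fractional Brownian motion}

All the objects we construct are measurable functions of the path $B$, so we are free to choose the probability space. For $H\in(0,1)$ we use the representation of \cite{MvN},
\[
B_t=c\int_{-\infty}^t\big[(t-r)^{H-1/2}-(-r)_+^{H-1/2}\big]\dd W_r,
\]
with $W$ a two-sided Brownian motion. For $H>1$, $B$ is by definition the time integral of an fBm with parameter $H-1$. Let $(\cF_t)$ be the completed filtration of $W$, and let $\E_s=\E[\,\cdot\,|\cF_s]$. For every $H$ and $0\le s\le t$, the variable $B_t-\E_sB_t$ is a constant multiple of $\int_s^t(t-r)^{H-1/2}\dd W_r$; for $H>1$ this follows from the stochastic Fubini theorem. Hence, with some $c_H>0$,
\begin{equation}\label{eq:LND}
B_t-\E_sB_t\ \text{ is independent of $\cF_s$ and has law }\ \mathcal N\big(0,c_H(t-s)^{2H}I_d\big).
\end{equation}

\subsection{Setup and notation}\label{sec:notation}

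\begin{itemize}[leftmargin=*]
\item We write $Y_{s,t}=Y_t-Y_s$. The norm $\|\cdot\|_{L^m}$ refers to $\omega$, and $\|\cdot\|_\infty$ to $x$. If $Z'$ is $\cF_s$-measurable, then
\begin{equation}\label{eq:replace}
\E_s|Z-\E_sZ|\le2\E_s|Z-Z'|,\qquad \|Z-\E_sZ\|_{L^m}\le2\|Z-Z'\|_{L^m}.
\end{equation}
For martingale differences $d_k$ in a separable Hilbert space and $m\in[2,\infty)$, the inequalities of Burkholder \cite{Bur} and Minkowski give
\begin{equation}\label{eq:burkholder}
\Big\|\sum_kd_k\Big\|_{L^m}\le C_m\Big(\sum_k\|d_k\|_{L^m}^2\Big)^{1/2}.
\end{equation}

\item The Littlewood--Paley blocks are $(\Delta_j)_{j\ge0}$. For $j\ge1$, $\Delta_jh$ has Fourier support in $\cA_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Let $P_\tau$ be the convolution with $\mathcal N(0,\tau I_d)$. If $h$ has Fourier support in $\cA_j$, then by \cite[Lemmas 2.1 and 2.4]{BCD}
\begin{equation}\label{eq:bernstein}
\|\nabla h\|_\infty\le C2^j\|h\|_\infty,\qquad\|P_\tau h\|_\infty\le Ce^{-c\tau4^j}\|h\|_\infty.
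\end{equation}
The first bound also holds for the block $j=0$.

\item For $\beta\in\R$ we set $\|h\|_{C^\beta_x}=\sup_j2^{j\beta}\|\Delta_jh\|_\infty$, which is equivalent to the H\"older norm if $\beta\in(0,1)$. Our $C^0_x$ contains the bounded measurable functions, for which this symbol is used in \cite{GG}. By $h\in L^q_tC^\beta_x$ we mean that the blocks of $h$ are measurable in $(r,x)$ and that $r\mapsto\|h_r\|_{C^\beta_x}$ is in $L^q$. We call $h\in L^q_tL^\infty_x$ \emph{band-limited} if only finitely many of its blocks are nonzero. All its spatial derivatives then belong to $L^q_tL^\infty_x$.

\item Condition \eqref{eq:A} gives $\eps:=1/q'-(1-\alpha)H>0$. Fix any $p_0$ with $1/2<1/p_0<1/q+\eps$. For $\eta\in(0,1/2)$ put
\[
a=\alpha-\eta,\qquad\gamma=H+\eta,\qquad\kappa=\frac1{q'}-(1-a)\gamma,\qquad\delta_j=2^{-j/\gamma}.
\]
Since $\kappa\to\eps$ as $\eta\to0$, we can and do take $\eta$ so small that
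\begin{equation}\label{eq:eta}
\kappa>\eta,\qquad 1/q+\kappa-\eta\ge1/p_0.
\end{equation}

\item The size of the drifts is recorded by a function $g\in L^q([0,1])$ with $g\ge1$. We set $G(s,t)=\|g\|_{L^q([s,t])}$ and $M=G(0,1)$. Constants hidden in $\lesssim$ depend only on $d,H,q,\alpha,\eta,m$ and an upper bound for $M$. Because $q\le2$, non-overlapping intervals $I_i\subset I$ and any function $k$ satisfy
\begin{equation}\label{eq:l2}
\sum_i\|k\|_{L^q(I_i)}^2\le\|k\|_{L^q(I)}^2.
\end{equation}
\end{itemize}

\section{A priori estimates, one frequency at a time}\label{sec:apriori}

We call $X$ a \emph{regular solution} if, for some $S\in[0,1)$ and $x\in\R^d$,
\begin{equation}\label{eq:regular}
X_t=x+\int_S^tf_r(X_r)\dd r+B_{S,t},\qquad t\in[S,1],
\end{equation}
where $f$ is band-limited and $\|f_r\|_{C^\alpha_x}\le g_r$. This is a classical ODE for $\varphi=X-B$. In this section and the next, $X$ is a regular solution, times lie in $[S,1]$, and $m\in[2,\infty)$.

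For $\ell\in(0,1]$, let $\Lambda(\ell)$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{eq:Lambda}
\E_s|\varphi_t-\E_s\varphi_t|\le\Lambda(\ell)\,\ell^\gamma\,G(s,t)\quad\text{a.s., whenever }t-s=\ell.
\end{equation}
It is finite because $|\varphi_{s,t}|\le C_fG(s,t)$. For a continuous adapted process $Y$ with values in a separable Hilbert space, define
\[
\pn{Y}_{m;[s,t]}=\sup_{r\in[s,t]}\|Y_r\|_{L^m}+\sup_{s\le r_0<\dots<r_n\le t}\Big(\sum_{k=1}^n\|Y_{r_k}-\E_{r_{k-1}}Y_{r_k}\|_{L^m}^2\Big)^{1/2}.
\]
The second term vanishes if the whole path $Y$ is $\cF_s$-measurable.

We state the main estimate for scalar $h$. It is applied to vectors and matrices entry by entry.

\begin{lemma}\label{lem:block}
Let $j\ge1$ and $\nu\in[1,2]$, and let $h\in L^\nu_tL^\infty_x$ have spatial Fourier support in $\cA_j$. Then, for $s<t$,
\[
\Big\|\int_s^th_r(X_r)Y_r\dd r\Big\|_{L^m}\lesssim\Lambda(\delta_j)\,\delta_j^{1-1/\nu}\,\|h\|_{L^\nu([s,t];L^\infty_x)}\,\pn{Y}_{m;[s,t]}.
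\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_j$ and $\Lambda=\Lambda(\delta)$, and normalise $\pn{Y}_{m;[s,t]}=1$. Fix $u\in[s,s+\delta)$. Let $r_k=u+k\delta$, $k=0,\dots,n$, be the points of this progression that lie in $[s,t]$, so that $n\le1/\delta$. Set
\[
Z_k=h_{r_k}(X_{r_k})Y_{r_k},\qquad c_k=\|h_{r_k}\|_\infty,\qquad \E^k=\E_{r_{k-1}}.
\]
Let $k\ge1$. We replace $\varphi_{r_k}$ by $\E^k\varphi_{r_k}$ inside $h_{r_k}$, and then integrate out the noise using \eqref{eq:LND}. This gives
\[
|\E^kh_{r_k}(X_{r_k})|\le\|P_{c_H\delta^{2H}}h_{r_k}\|_\infty+\|\nabla h_{r_k}\|_\infty\,\E^k|\varphi_{r_k}-\E^k\varphi_{r_k}|.
\]
Recall that $2^j=\delta^{-\gamma}$. By \eqref{eq:bernstein}, the first term is at most $Cc_k\exp(-c\delta^{-2\eta})\lesssim c_k\delta^{1/2}$. By \eqref{eq:bernstein} and \eqref{eq:Lambda}, the second is at most $Cc_k\Lambda G(r_{k-1},r_k)$. Splitting $Y_{r_k}$ into $\E^kY_{r_k}$ and the rest, we obtain
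\[
\|\E^kZ_k\|_{L^m}\lesssim c_k\Big(\delta^{1/2}+\Lambda\,G(r_{k-1},r_k)+\|Y_{r_k}-\E^kY_{r_k}\|_{L^m}\Big).
\]
As sequences in $k=1,\dots,n$, the three terms in the bracket have $\ell^2$-norms at most $1$, $\Lambda M$ and $1$; for the second we used \eqref{eq:l2}. The variables $Z_k-\E^kZ_k$ are martingale differences with $L^m$-norms at most $2c_k$, and $\|Z_0\|_{L^m}\le c_0$. The Cauchy--Schwarz inequality and \eqref{eq:burkholder} therefore give
\[
\Big\|\sum_{k=0}^nZ_k\Big\|_{L^m}\lesssim\Lambda\Big(\sum_{k=0}^nc_k^2\Big)^{1/2}\le\Lambda\Big(\sum_{k=0}^nc_k^\nu\Big)^{1/\nu}.
\]
Integrating over $u\in[s,s+\delta)$ turns $\sum_kZ_k$ into $\int_s^th_r(X_r)Y_r\dd r$, and $\sum_kc_k^\nu$ into $\int_s^t\|h_r\|_\infty^\nu\dd r$; both sums are empty if $u>t$. The claim follows from Minkowski's and H\"older's inequalities in $u$.
\end{proof}

The lemma bounds $\Lambda$ at a given scale in terms of its values at finer scales.

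\begin{lemma}\label{lem:apriori}
One has $\Lambda(\ell)\lesssim1$, uniformly in $\ell\in(0,1]$.
\end{lemma}

\begin{proof}
Choose $j_*$ such that $\Delta_jf=0$ for $j>j_*$, and put
\[
\Sigma(\ell)=\sum_{j\le j_*:\ \delta_j<\ell}\delta_j^\kappa\Lambda(\delta_j).
\]
Fix $s<t$ with $t-s=\ell$. Write $f=f^-+f^+$, where $f^-$ is the sum of the blocks with $\delta_j\ge\ell$. Note that $\|\Delta_jf_r\|_\infty\le2^{-ja}g_r=\delta_j^{a\gamma}g_r$. Since $a<1$, the low frequencies satisfy
\begin{equation}\label{eq:low}
\int_s^t\|\nabla f^-_u\|_\infty\dd u\lesssim\sum_{2^j\le\ell^{-\gamma}}2^{j(1-a)}\,\ell^{1/q'}G(s,t)\lesssim\ell^\kappa G(s,t).
\end{equation}
To the blocks of $f^+$ we apply Lemma \ref{lem:block} with $\nu=q$, $m=2$ and $Y\equiv\one_A$, where $A\in\cF_s$. As $1/q'+a\gamma=\kappa+\gamma$, we get for $r\in[s,t]$
\[
\Big\|\one_A\int_s^rf_u^+(X_u)\dd u\Big\|_{L^2}\lesssim\PP(A)^{1/2}\,\ell^\gamma\,\Sigma(\ell)\,G(s,t).
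\]
Since $A$ is arbitrary, $\E_s|\int_s^rf^+_u(X_u)\dd u|\lesssim\ell^\gamma\Sigma(\ell)G(s,t)$ almost surely.

Consider the continuous function $e(r)=\big\|\E_s|\varphi_r-\E_s\varphi_r|\big\|_{L^\infty}$. By \eqref{eq:LND} we have $\E_s|X_u-\E_sX_u|\lesssim e(u)+\ell^H$ for $u\in[s,t]$. We use \eqref{eq:replace} with $Z=\varphi_r$ and $Z'=\varphi_s+\int_s^rf^-_u(\E_sX_u)\dd u$ to find
\[
e(r)\lesssim\int_s^r\|\nabla f_u^-\|_\infty\big(e(u)+\ell^H\big)\dd u+\ell^\gamma\,\Sigma(\ell)\,G(s,t).
\]
By \eqref{eq:low} and Gr\"onwall's lemma, $e(t)\lesssim(\ell^{\kappa+H}+\ell^\gamma\Sigma(\ell))G(s,t)$. Since $\kappa+H\ge\gamma$, we have shown that
\[
\Lambda(\ell)\le C\big(1+\Sigma(\ell)\big),
\]
with $C$ independent of $\ell$ and $j_*$. Taking $\ell=\delta_j$ for $1\le j\le j_*$ gives
\[
1+\Sigma(\delta_{j-1})=1+\Sigma(\delta_j)+\delta_j^\kappa\Lambda(\delta_j)\le(1+C\delta_j^\kappa)\big(1+\Sigma(\delta_j)\big).
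\]
As $\Sigma(\delta_{j_*})=0$, it follows that $1+\Sigma(\ell)\le1+\Sigma(1)\le\prod_{j\ge1}(1+C\delta_j^\kappa)\lesssim1$.
\end{proof}

\begin{corollary}\label{cor:average}
For band-limited $h$ and $s<t$,
\[
\Big\|\int_s^th_r(X_r)Y_r\dd r\Big\|_{L^m}\lesssim(t-s)^\kappa\,\|h\|_{L^q([s,t];C^{a-1}_x)}\,\pn{Y}_{m;[s,t]}.
\]
\end{corollary}

\begin{proof}
Let $\ell=t-s$. Estimate the blocks with $\delta_j\ge\ell$ by H\"older's inequality, and the others by Lemmas \ref{lem:block} and \ref{lem:apriori} with $\nu=q$. The resulting factor is
$\sum_{j\ge0}(\delta_j\wedge\ell)^{1/q'}\delta_j^{-(1-a)\gamma}\lesssim\ell^\kappa$.
\end{proof}

\section{Stability}\label{sec:stability}

Abbreviate $\pn{Y}_m=\pn{Y}_{m;[S,1]}$, and set
\[
[Y]_m=\|Y_S\|_{L^m}+\sup_{S\le s<t\le1}\frac{\|Y_{s,t}\|_{L^m}}{(t-s)^\kappa G(s,t)}.
\]
Suppose that $\|Y_{u,v}\|_{L^m}\le\|k\|_{L^q([u,v])}$ for some function $k$ and all $[u,v]\subset[s,t]$. Then \eqref{eq:replace} and \eqref{eq:l2} give
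\begin{equation}\label{eq:compare}
\pn{Y}_{m;[s,t]}\le\|Y_s\|_{L^m}+3\|k\|_{L^q([s,t])}.
\end{equation}
In particular $\pn{Y}_m\lesssim[Y]_m$. The integrals estimated in Corollary \ref{cor:average} are thus admissible weights themselves, which lets us treat linear equations.

\begin{lemma}\label{lem:linear}
Let $h=\nabla f$ or $h=-\operatorname{div}f$. Let $z$ be a continuous adapted process whose components take values in a separable Hilbert space, with $\pn{z}_m<\infty$. Then the solution of
\[
Y_t=z_t+\int_S^th_r(X_r)Y_r\dd r
\]
satisfies $[Y-z]_m\lesssim\pn{z}_m$.
\end{lemma}

\begin{proof}
Put $V=Y-z$. As $h\in L^q_tL^\infty_x$, Gr\"onwall's lemma gives $\sup_t\|Y_t\|_{L^m}<\infty$, and so $\pn{V}_m<\infty$ by \eqref{eq:compare}. Since $\|h_r\|_{C^{a-1}_x}\lesssim g_r$, Corollary \ref{cor:average} yields, for $[u,v]\subset[s,t]$,
\begin{equation}\label{eq:linear}
\|V_{u,v}\|_{L^m}\le C(v-u)^\kappa G(u,v)\big(\pn{z}_m+\pn{V}_{m;[s,t]}\big).
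\end{equation}
Define $\tau$ by $3CM\tau^\kappa=1/2$. If $t-s\le\tau$, then \eqref{eq:compare} and \eqref{eq:linear} imply
\[
\pn{V}_{m;[s,t]}\le2\|V_s\|_{L^m}+\pn{z}_m.
\]
Divide $[S,1]$ into at most $\lceil1/\tau\rceil$ such intervals. Starting from $V_S=0$, we find successively that $\pn{V}_{m;I}\lesssim\pn{z}_m$ on each interval $I$. Now \eqref{eq:linear} gives the required bound for increments within one interval, and the triangle inequality extends it to all increments.
\end{proof}

\begin{prop}\label{prop:stability}
Let $X,\tilde X$ be regular solutions with $S=0$ and data $(x,f)$, $(\tilde x,\tilde f)$. Set $K=|x-\tilde x|+\|f-\tilde f\|_{L^q_tC^{a-1}_x}$. Then
\[
\|(X-\tilde X)_{s,t}\|_{L^m}\lesssim(t-s)^\kappa\Big(\|f-\tilde f\|_{L^q([s,t];C^{a-1}_x)}+K\,G(s,t)\Big),
\qquad
\Big\|\sup_t|X_t-\tilde X_t|\Big\|_{L^m}\lesssim K.
\]
\end{prop}

\begin{proof}
For $\theta\in[0,1]$, let $X^\theta$ be the regular solution with data $\theta(x,f)+(1-\theta)(\tilde x,\tilde f)$. Its derivative $\partial_\theta X^\theta$ solves the equation of Lemma \ref{lem:linear} along $X^\theta$, with
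\[
z_t=x-\tilde x+\int_0^t(f-\tilde f)_r(X^\theta_r)\dd r.
\]
Corollary \ref{cor:average} with $Y=1$ gives $\|z_{s,t}\|_{L^m}\lesssim(t-s)^\kappa\|f-\tilde f\|_{L^q([s,t];C^{a-1}_x)}$, and so $\pn{z}_m\lesssim K$ by \eqref{eq:compare}. Applying Lemma \ref{lem:linear} and integrating over $\theta$ proves the first bound. The second follows from Kolmogorov's criterion, since we may assume $m>1/\kappa$.
\end{proof}

\begin{prop}\label{prop:derivatives}
The Jacobian $J=\nabla_xX$ of a regular solution satisfies
\[
[J]_m+[1/\det J]_m\lesssim1.
\]
If moreover $\|\nabla^2f_r\|_{C^{a-1}_x}\le Lg_r$ for all $r$, then $[\nabla_x^2X]_m\lesssim L$.
\end{prop}

\begin{proof}
Lemma \ref{lem:linear} applies to $J$ with $h=\nabla f$ and $z=I_d$. By Liouville's formula it also applies to $1/\det J$, with $h=-\operatorname{div}f$ and $z=1$. Finally, it applies to $\nabla^2_xX$ with $h=\nabla f$ and
\[
z_t=\int_S^t\nabla^2f_r(X_r)(J_r\otimes J_r)\dd r.
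\]
By Corollary \ref{cor:average} and H\"older's inequality, $[z]_m\lesssim L[J\otimes J]_m\lesssim L[J]_{2m}^2\lesssim L$.
\end{proof}

\section{Flow regularity and Malliavin differentiability}\label{sec:flow}

We return to $b\in L^q_tC^\alpha_x$ and set $b^N=\sum_{j<N}\Delta_jb$, so that $b^0=0$. These truncations are uniformly bounded operators on every $C^\beta_x$. We take $g_r=1+C\|b_r\|_{C^\alpha_x}$, with $C\ge1$ so large that $\|b^N_r\|_{C^\alpha_x}\le g_r$ for all $N$. Since $a=\alpha-\eta$, we have
\begin{equation}\label{eq:truncation}
\|b_r^{N+1}-b_r^N\|_{C^{a-1}_x}\lesssim2^{-N(1+\eta)}g_r,\qquad\|\nabla^2b^N_r\|_{C^{a-1}_x}\lesssim2^{N(1-\eta)}g_r.
\end{equation}
Define smooth diffeomorphisms $\Psi^N_t$ and averaged fields $T^N_t$ by
\begin{equation}\label{eq:PsiN}
\Psi_t^N(x)=x+\int_0^tb_r^N\big(\Psi^N_r(x)+B_r\big)\dd r,\qquad T_t^N(x)=\int_0^tb^N_r(x+B_r)\dd r.
\end{equation}
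Put $\sigma=\eta/4$. For a cube $Q\subset\R^d$ and a field $F=F_t(x)$, we write
\begin{equation}\label{eq:Qnorm}
w(s,t)=(t-s)^{\kappa-\eta}G(s,t),\qquad\|F\|_Q=\sup_{s<t}\frac{\|F_{s,t}\|_{C^{1+\sigma}(Q)}}{w(s,t)}.
\end{equation}

\begin{theorem}\label{thm:flow}
There are random fields $\Psi,T$ and an event $\tilde\Omega$ of full probability on which the following hold.
\begin{enumerate}[label=\alph*)]
\item One has $\Psi_0=\mathrm{id}$ and $T_0=0$. For every cube $Q$, the seminorms $\|\Psi\|_Q$ and $\|T\|_Q$ are finite, and $\|\Psi^N-\Psi\|_Q+\|T^N-T\|_Q\to0$.
\item Each $\Psi_t$ is a $C^1$-diffeomorphism of $\R^d$. The maps $\Psi^N_t$ and $(\Psi^N_t)^{-1}$ converge to $\Psi_t$ and $\Psi_t^{-1}$, together with their gradients, locally uniformly in $(t,x)$.
\end{enumerate}
Moreover, for every $m<\infty$,
\begin{equation}\label{eq:jacobian}
\sup_x\Big\|\sup_t\Big(|\nabla\Psi_t(x)|+\frac1{\det\nabla\Psi_t(x)}\Big)\Big\|_{L^m}\lesssim1.
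\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 (convergence).} Let $F$ be $\Psi^{N+1}-\Psi^N$ or $T^{N+1}-T^N$. We claim that, uniformly in $x$,
\[
2^N[F(x)]_m+2^{-N}[\nabla^2F(x)]_m\lesssim2^{-N\eta}.
\]
For $\Psi$ this follows from \eqref{eq:truncation} and Propositions \ref{prop:stability} and \ref{prop:derivatives}. For $T$ it follows from \eqref{eq:truncation} and Corollary \ref{cor:average}, because $x+B$ is the regular solution with $f=0$. Lemma \ref{lem:sobolev} with $\lambda=2^N$ now shows that
\begin{equation}\label{eq:Gamma}
\Gamma_Q=\sum_{N\ge0}\big(\|\Psi^{N+1}-\Psi^N\|_Q+\|T^{N+1}-T^N\|_Q\big)
\end{equation}
has moments of every order, with bounds that depend on $Q$ only through its side length. As $\Psi^0_t=\mathrm{id}$ and $T^0=0$, this proves a). Proposition \ref{prop:derivatives}, Lemma \ref{lem:kolmogorov} and Fatou's lemma give \eqref{eq:jacobian}.

For $m>2d$, the sum $\sum_{k\in\mathbb Z^d}(1+|k|)^{-m/2}\,\Gamma_{k+[0,1]^d}^m$ has finite expectation. So almost surely
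\begin{equation}\label{eq:growth}
\sup_{N,t}|\Psi_t^N(x)-x|\le C(\omega)(1+|x|)^{1/2}\qquad\text{for all }x.
\end{equation}

\emph{Step 2 (invertibility).} The function $\mathfrak d(x)=\min_t\det\nabla\Psi_t(x)$ is nonnegative and locally $\sigma$-H\"older. By \eqref{eq:jacobian}, $\mathfrak d^{-d/\sigma}$ is almost surely locally integrable. If $\mathfrak d(y)=0$, then $\mathfrak d(x)^{-d/\sigma}\ge c|x-y|^{-d}$ near $y$, a contradiction. Hence $\mathfrak d>0$ everywhere. (Negative moments are used for a similar purpose in \cite{Kunita}.) By \eqref{eq:growth}, $\Psi_t$ is also proper. Hadamard's theorem \cite{Gordon} states that a proper $C^1$ map of $\R^d$ with nowhere vanishing Jacobian determinant is a diffeomorphism.

Finally, let $N_n\to\infty$ and $(t_n,y_n)\to(t,y)$. The points $(\Psi^{N_n}_{t_n})^{-1}(y_n)$ are bounded by \eqref{eq:growth}, and $\Psi_t$ sends each of their limit points to $y$. They therefore converge to $\Psi^{-1}_t(y)$. This gives locally uniform convergence of the inverses. The convergence of their gradients follows from the inverse function formula and $\mathfrak d>0$.
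\end{proof}

On $\tilde\Omega$ we define
\begin{equation}\label{eq:Phi}
\Phi_{s\to t}(x)=\Psi_t\big(\Psi_s^{-1}(x-B_s)\big)+B_t.
\end{equation}
These maps are diffeomorphisms, they satisfy $\Phi_{r\to t}\circ\Phi_{s\to r}=\Phi_{s\to t}$, and $\Phi$ and $\nabla\Phi$ are continuous in $(s,t,x)$. The same formula with $\Psi^N$ gives the regular solution $\Phi^N_{s\to t}(x)$ with drift $b^N$ started from $x$ at time $s$. We have $\Phi^N\to\Phi$ and $\nabla\Phi^N\to\nabla\Phi$ locally uniformly. In particular $\Phi$ is adapted to the completed filtration of $B$, and does not depend on the choice of $g$ or $\eta$.

Section \ref{sec:wp} identifies $\Phi_{s\to\cdot}(x)$ as the unique solution, using only Theorem \ref{thm:flow}. We first prove the bounds claimed for it.

\begin{proof}[Proof of Theorem \ref{thm:main} ii)--iv)]
We may assume $m\ge2$. For ii), enlarge $g$ so that it also dominates the truncations of $\tilde b$. Apply Proposition \ref{prop:stability} to $b^N$ and $\tilde b^N$, and use Fatou's lemma. The moment bound in iii) follows in the same way from Proposition \ref{prop:derivatives} with $S=s$.

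For iv), note that $X^N_t=\Phi^N_{s\to t}(x)$ is a Lipschitz and continuously Fr\'echet differentiable function of $B\in C([0,1];\R^d)$. It therefore lies in $\mathbb D^{1,m}$, and
\[
DX^N_t=DB_{s,t}+\int_s^t\nabla b^N_r(X^N_r)\,DX^N_r\dd r
\]
in $(\cH^H)^d$. The forcing $z_t=DB_{s,t}$ is continuous and \emph{deterministic}, so
\[
\pn{z}_m=\sup_t\|z_t\|_{\cH^H}=\sup_t\|B_{s,t}\|_{L^2}\lesssim1.
\]
Lemma \ref{lem:linear} gives $\E\|DX^N_t\|_{\cH^H}^m\lesssim1$. By Corollary \ref{cor:average} with $h=b^N$, the sequence $X^N_t$ is bounded in $L^{2m}$, so it converges to $\Phi_{s\to t}(x)$ in $L^m$. The $L^m$-limit of a bounded sequence in $\mathbb D^{1,m}$ belongs to $\mathbb D^{1,m}$ \cite[Lemma 1.5.3]{Nualart}. The bound on the derivative is kept by weak lower semicontinuity.
\end{proof}

\section{Strong well-posedness}\label{sec:wp}

A \emph{control} is a continuous superadditive function $\varpi(s,t)\ge0$ that vanishes for $s=t$. A product of powers of controls is a control if the exponents add up to at least $1$. By \eqref{eq:eta}, $w^{p_0}$ is thus a control. So $T$ has finite $p_0$-variation with values in $C^1(Q)$, for every cube $Q$. It is the averaged field $\int_0^\cdot b_r(x+B_r)\dd r$ of \cite{CG,GG}.

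\begin{definition}\label{def:solution}
Fix $\omega\in\tilde\Omega$. If $\alpha>0$, a continuous path $X=z+B$ is a solution on an interval $[S,U]$ if $z_{s,t}=\int_s^tb_r(z_r+B_r)\dd r$ for all $s<t$ in it. If $\alpha\le0$, we require instead that $z$ have finite $\zeta$-variation for some $\zeta\ge1$ with $1/p_0+1/\zeta>1$, and that
\begin{equation}\label{eq:young}
z_{s,t}=\int_s^tT_{\mathrm dr}(z_r):=\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}T_{u,v}(z_u),
\end{equation}
where $\pi$ runs over the partitions of $[s,t]$.
\end{definition}

The definition in \cite[Section 5]{GG} corresponds to the admissible choice $p_0=1+\frac12(1/q+\eps)^{-1}$. For bounded measurable drifts see also Appendix \ref{app:zero}.

The integral in \eqref{eq:young} exists by Young's classical estimate, which we use in the following form (see e.g.\ \cite[Section 2]{FZ}). Let $\varpi$ be a control, let $\theta>1$, and let $\Xi$ be continuous with $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le\varpi(s,t)^\theta$ for $s\le u\le t$. Then the Riemann sums of $\Xi$ converge, and
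\begin{equation}\label{eq:young-estimate}
\Big|\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\Xi_{u,v}-\Xi_{s,t}\Big|\le C_\theta\,\varpi(s,t)^\theta.
\end{equation}
For $\Xi_{s,t}=T_{s,t}(z_s)$, the quantity to be bounded is $T_{u,t}(z_s)-T_{u,t}(z_u)$.

The next theorem contains Theorem \ref{thm:main} i). Deducing path-by-path uniqueness from the regularity of a flow is the method of \cite{Shap}, also followed in \cite{GG}.

\begin{theorem}\label{thm:wp}
For all $\omega\in\tilde\Omega$, $[S,U]\subset[0,1]$ and $x\in\R^d$, the path $\Phi_{S\to\cdot}(x)$ is the one and only solution on $[S,U]$ starting from $x$.
\end{theorem}

\begin{proof}
By \eqref{eq:Phi}, we must show that $z+B$ is a solution exactly when $z=\Psi_\cdot(y)$ for some $y$. Call $R_{s,t}$ \emph{negligible} if $|R_{s,t}|\le\varpi(s,t)^\theta$ for a control $\varpi$ and some $\theta>1$. The sum of a negligible quantity over a partition tends to zero with the mesh. Since $p_0<2$, $w^2$ is negligible. Constants in this proof depend on $\omega$.

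\emph{Existence.} Let $\psi^N=\Psi^N_\cdot(y)$ and $\psi=\Psi_\cdot(y)$. As $b^N$ is smooth in space, the Riemann sums of $T^N_{s,t}(\psi^N_s)$ converge to the increments of $\psi^N$. By Theorem \ref{thm:flow} a),
\[
|T^N_{u,t}(\psi^N_s)-T^N_{u,t}(\psi^N_u)|\le Cw(s,t)^2,
\]
uniformly in $N$ and locally uniformly in $y$. We apply \eqref{eq:young-estimate} and let $N\to\infty$ to get
\begin{equation}\label{eq:expansion}
\big|\Psi_t(y)-\Psi_s(y)-T_{s,t}(\Psi_s(y))\big|\le Cw(s,t)^2,
\end{equation}
locally uniformly in $y$. Hence $\psi$ satisfies \eqref{eq:young}, and it has finite $p_0$-variation. If $\alpha>0$, then $b^N\to b$ in $L^1_tL^\infty_x$, and we pass to the limit directly in \eqref{eq:PsiN}.

\emph{Uniqueness.} Let $z+B$ be a solution. Then $R_{s,t}=z_{s,t}-T_{s,t}(z_s)$ is negligible. For $\alpha\le0$ this is \eqref{eq:young-estimate} with $\theta=1/p_0+1/\zeta$. For $\alpha>0$ it follows from
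\[
|R_{s,t}|\le C\int_s^tg_r|z_{s,r}|^\alpha\dd r\le C\Big(\int_s^tg_r\dd r\Big)^{1+\alpha}.
\]
Set $y_t=\Psi_t^{-1}(z_t)$. This path is bounded, and the maps $\Psi^{-1}_t$ are locally Lipschitz, uniformly in $t$. Since $z_s=\Psi_s(y_s)$, \eqref{eq:expansion} gives
\[
|y_t-y_s|\le C|z_t-\Psi_t(y_s)|\le C\big(|R_{s,t}|+w(s,t)^2\big).
\]
Summing over partitions with vanishing mesh shows that $y$ is constant.
\end{proof}

\section{McKean--Vlasov equations}\label{sec:MKV}

A solution of \eqref{eq:MKV} is a process $X$ that almost surely solves \eqref{eq:SDE} with drift $b_r*\cL(X_r)$. As observed in \cite{GHM}, stability in $C^{\alpha-1}_x$ is what a fixed point argument requires.

\begin{proof}[Proof of Theorem \ref{thm:main} v)]
Let $\mathcal P_1$ be the space of probability measures on $\R^d$ with finite first moment, with the Wasserstein distance $\W_1$. Applying \eqref{eq:bernstein} to each block, we see that
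\[
\|b_r*\mu\|_{C^\alpha_x}\le g_r,\qquad\|b_r*\mu-b_r*\tilde\mu\|_{C^{\alpha-1}_x}\lesssim g_r\W_1(\mu,\tilde\mu)
\]
for probability measures $\mu,\tilde\mu$. For a weakly continuous curve $\mu=(\mu_t)$ of probability measures, let $X^\mu$ be the solution with drift $b_r*\mu_r$, and put $\Theta(\mu)_t=\cL(X^\mu_t)$. By ii) with $\tilde b=0$, $\sup_t|X^\mu_t|$ is integrable. So $\Theta(\mu)$ lies in the complete space $C([0,1];\mathcal P_1)$.

Changing the drift after time $t$ does not affect $X_t^\mu$, and therefore ii) gives
\[
\W_1\big(\Theta(\mu)_t,\Theta(\tilde\mu)_t\big)^q\le C\int_0^tg_r^q\,\W_1(\mu_r,\tilde\mu_r)^q\dd r.
\]
The $n$-th iterate of $\Theta$ thus has Lipschitz constant at most $((CM^q)^n/n!)^{1/q}$ on $C([0,1];\mathcal P_1)$. Hence $\Theta$ has a unique fixed point $\mu$, and $X^\mu$ is a strong solution. Conversely, by i), any solution with marginals $\tilde\mu$ equals $X^{\tilde\mu}$. Then $\tilde\mu$ is a fixed point, and the solution is $X^\mu$. This proves uniqueness, both pathwise and in law.
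\end{proof}

\section{\texorpdfstring{$\rho$}{rho}-irregularity}\label{sec:rho}

Put $I_{s,t}(\xi)=\int_s^te^{i\xi\cdot X_r}\dd r$. Following \cite{CG}, for $\rho>0$ the path $X$ is called \emph{$\rho$-irregular} if there are $C$ and $\beta>1/2$ such that $|I_{s,t}(\xi)|\le C|\xi|^{-\rho}(t-s)^\beta$ for all $\xi\ne0$ and $s<t$.

\begin{proof}[Proof of Theorem \ref{thm:main} vi)]
It suffices to treat one $\rho$ at a time. Fix $\rho<\rho_1<1/(2H)$, and take $\eta$ so small that $\rho_1<1/(2\gamma)$. For $j\ge1$ and $\xi\in\cA_j$, apply Lemmas \ref{lem:block} and \ref{lem:apriori} to $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ along $\Phi^N_{0\to\cdot}(x_0)$, with $\nu=2$ and $Y=1$. Letting $N\to\infty$, we get
\[
\|I_{s,t}(\xi)\|_{L^m}\lesssim2^{-j/(2\gamma)}(t-s)^{1/2}.
\]
Choose a $2^{-2j\rho_1}$-net of $\{(s,t,\xi):0\le s\le t\le1,\ \xi\in\cA_j\}$ with at most $C2^{Cj}$ points. Take $m$ large and use Markov's inequality and the Borel--Cantelli lemma. Almost surely, for all large $j$, we then have $|I_{s,t}(\xi)|\le2^{-j\rho_1}(t-s)^{1/2}$ on the $j$-th net. Since $I$ is Lipschitz in $(s,t,\xi)$ with constant $2+\sup_r|X_r|$, it follows that
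\[
|I_{s,t}(\xi)|\le C(\omega)\big(2^{-j\rho_1}(t-s)^{1/2}+2^{-2j\rho_1}\big)\qquad\text{for all }j\ge1,\ \xi\in\cA_j,\ s<t.
\]
When $t-s<2^{-2j\rho_1}$ or $|\xi|\le1$, we use the trivial bound $|I_{s,t}(\xi)|\le t-s$ instead. In all cases $|I_{s,t}(\xi)|\le C(\omega)|\xi|^{-\rho_1}(t-s)^{1/2}$. Interpolating with the trivial bound proves the claim, with $\beta=1-\rho/(2\rho_1)>1/2$.
\end{proof}

\section{Application to the transport equation}\label{sec:transport}

Let $\alpha>0$, and set $\bar b_t(x)=b_t(x+B_t)$ and $\bar b^N_t(x)=b^N_t(x+B_t)$. As in \cite{FGP,GG}, equation \eqref{eq:transport} is understood through $v_t(x)=u_t(x+B_t)$. For fixed $\omega$, a solution is a function $v\in L^\infty_tW^{1,p}_x$ such that, as distributions in $x$,
\begin{equation}\label{eq:transport-v}
v_t=u_0-\int_0^t\bar b_r\cdot\nabla v_r\dd r\qquad\text{for all }t\in[0,1].
\end{equation}
A solution is strong if it is adapted to the completed filtration of $B$.

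\begin{proof}[Proof of Theorem \ref{thm:main} vii)]
Fix $\omega\in\tilde\Omega$, and recall that $\bar b^N\to\bar b$ in $L^1_tL^\infty_x$. By Theorem \ref{thm:flow} b), composition with $\Psi^N_t$ or with its inverse is continuous on $L^1_\loc$ and on $W^{1,1}_\loc$, uniformly in $N$ and $t$. By density of smooth functions, these operators converge strongly to composition with $\Psi_t$ or its inverse.

\emph{Existence.} By the method of characteristics, $u_0\circ(\Psi_t^N)^{-1}$ solves \eqref{eq:transport-v} with $\bar b^N$ in place of $\bar b$. Letting $N\to\infty$, we see that the adapted process $v_t=u_0\circ\Psi_t^{-1}$ satisfies \eqref{eq:transport-v}. A change of variables gives
\[
\sup_t\|v_t\|_{W^{1,p}_x}^p\le C\int_{\R^d}\big(|u_0|^p+|\nabla u_0|^p\big)(y)\,\sup_t\Big[\big(1+|\nabla\Psi_t(y)^{-1}|^p\big)\det\nabla\Psi_t(y)\Big]\dd y.
\]
By Cramer's rule, \eqref{eq:jacobian} and Minkowski's inequality, the right-hand side has moments of every order. In particular $v\in L^\infty_tW^{1,p}_x$ almost surely.

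\emph{Uniqueness.} Let $v$ be any solution. Then
\[
v_t\circ\Psi^N_t=u_0+\int_0^t\big[(\bar b^N_r-\bar b_r)\cdot\nabla v_r\big]\circ\Psi^N_r\dd r\qquad\text{in }L^1_\loc.
\]
To see this, mollify \eqref{eq:transport-v} in $x$ and apply the chain rule along $\Psi^N$. The mollification can then be removed because $\nabla v\in L^\infty_tL^p_x$ and $\bar b,\bar b^N\in L^1_tL^\infty_x$. On any ball, the $L^1$-norm of the integral is at most $C(\omega)\|b^N-b\|_{L^1_tL^\infty_x}\|\nabla v\|_{L^\infty_tL^p_x}$, which tends to zero. Hence $v_t\circ\Psi_t=u_0$. This holds on $\tilde\Omega$ for all $u_0$ at once.
\end{proof}

\appendix

\section{A Kolmogorov-type criterion}\label{app:kolmogorov}

We use the notation \eqref{eq:Qnorm}, and $[\,\cdot\,]_m$ is taken with $S=0$. The first lemma is the usual chaining argument.

\begin{lemma}\label{lem:kolmogorov}
If $Y$ is continuous and $m>1/\eta$, then $Y^*=\sup_{s<t}|Y_{s,t}|/w(s,t)$ satisfies $\|Y^*\|_{L^m}\lesssim[Y]_m$.
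\end{lemma}

\begin{proof}
Let $R^m$ be the sum of $(|Y_{u,v}|/w(u,v))^m$ over all dyadic intervals $[u,v]\subset[0,1]$. Then
$\E R^m\le[Y]_m^m\sum_{n\ge0}2^{n}2^{-n\eta m}\lesssim[Y]_m^m$.
Any $[s,t]$ is exhausted by its maximal dyadic subintervals, of which there are at most two of each length. Therefore
\[
|Y_{s,t}|\le2R\,G(s,t)\sum_{2^{-n}\le t-s}2^{-n(\kappa-\eta)}\lesssim R\,w(s,t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sobolev}
Let $F$ be a random field that is continuous in $(t,x)$, together with its first two spatial derivatives. Let $m\ge4d/\eta$ and $\lambda\ge1$, and suppose that $\lambda[F(x)]_m+\lambda^{-1}[\nabla^2F(x)]_m\le K$ for all $x$. Then
\[
\big\|\|F\|_Q\big\|_{L^m}\lesssim\lambda^{\eta/2}K,
\]
where the constant also depends on the side length of $Q$.
\end{lemma}

\begin{proof}
Let $Q'$ be the $1$-neighbourhood of $Q$. Rescale the Sobolev embedding $W^{2,m}\subset C^{1+\sigma}$ to balls of radius $1/\lambda$ centred in $Q$. For points further apart than $1/\lambda$, bound the H\"older quotient of the gradient through its supremum. For every $\phi\in C^2$ this gives
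\[
\|\phi\|_{C^{1+\sigma}(Q)}\lesssim\lambda^{\sigma+d/m}\big(\lambda\|\phi\|_{L^m(Q')}+\lambda^{-1}\|\nabla^2\phi\|_{L^m(Q')}\big).
\]
Here $\sigma+d/m\le\eta/2$. Taking $\phi=F_{s,t}/w(s,t)$ and the supremum over $s<t$, we get
\[
\|F\|_Q^m\lesssim\lambda^{m\eta/2}\int_{Q'}\big(\lambda F(x)^*+\lambda^{-1}(\nabla^2F(x))^*\big)^m\dd x.
\]
It remains to take expectations and apply Lemma \ref{lem:kolmogorov}.
\end{proof}

\section{Bounded measurable drifts}\label{app:zero}

When $\alpha=0$ and $b$ is a function, \eqref{eq:SDE} also makes sense with a Lebesgue integral. The following lemma is not used elsewhere; it shows that Theorem \ref{thm:main} holds under that reading too. The passage through open sets is Davie's \cite{Davie}.

\begin{lemma}
Let \eqref{eq:A} hold with $\alpha=0$, and let $b$ be a Borel function with $|b_r(x)|\le g_r$. Almost surely, the solutions in the Lebesgue sense are exactly those of Definition \ref{def:solution}.
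\end{lemma}

\begin{proof}
For $R\in\N$, let $\mathcal K_R$ be the set of paths with $|z_t|\le R$ and $|z_{s,t}|\le R\int_s^tg_r\dd r$. The union of these sets contains the drift part of every Lebesgue solution, extended by constants. It also contains every $\Psi_\cdot(y)$, since $\|b^N_r\|_\infty\lesssim g_r$. By Theorem \ref{thm:wp}, it is enough to prove that almost surely
\begin{equation}\label{eq:identify}
\int_s^tb_r(z_r+B_r)\dd r=\int_s^tT_{\mathrm dr}(z_r)\qquad\text{for all }R,\ z\in\mathcal K_R,\ s<t.
\end{equation}
This identity holds for $b^N$ and $T^N$, and the right-hand sides converge by \eqref{eq:young-estimate} and Theorem \ref{thm:flow} a). We turn to the left-hand sides.

Choose $n\ge2$ so large that \eqref{eq:A} holds with $-d/n$ in place of $\alpha$, and recall that $L^n_x\subset C^{-d/n}_x$. For $k\ge0$ put $\mathcal I_R(k)=\sup_{z\in\mathcal K_R}\int_0^1k_r(z_r+B_r)\dd r$. We claim that, with $\E^*$ the outer expectation,
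\begin{equation}\label{eq:occupation}
\E^*\mathcal I_R(k)\le C_R\|k\|_{L^q_tL^n_x}.
\end{equation}
If $k$ is Lipschitz with compact support, normalise its norm to be $1$. Then \eqref{eq:occupation} follows from \eqref{eq:young-estimate} and the moment bound on \eqref{eq:Gamma}, applied to the averaged field of $k$ with regularity $-d/n$. Monotone convergence extends it to lower semicontinuous $k$.

A Borel function $k\ge0$ can be written as $\sum_ic_i\one_{E_i}$, with $c_i>0$ and $E_i$ bounded. Replace each $E_i$ by an open set that exceeds it by a set $E$ of sufficiently small measure. Since $\|\one_E\|_{L^q_tL^n_x}\le|E|^{1/n}$, this produces lower semicontinuous majorants whose norms approach that of $k$. So \eqref{eq:occupation} holds in general.

Finally, $k^{N,L}=|b-b^N|\one_{\{|x|\le L\}}$ tends to zero in $L^q_tL^n_x$ as $N\to\infty$. Pass to a subsequence along which these norms are summable for every $L\in\N$. By \eqref{eq:occupation}, almost surely $\mathcal I_R(k^{N,L})\to0$ for all $R$ and $L$. Taking $L\ge R+\sup_r|B_r|$ proves \eqref{eq:identify}.
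\end{proof}

\end{document}
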